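\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}[thm]{Hypothesis}

\newcommand\calS{\mathcal S}
\newcommand\calL{\mathcal L}
\newcommand\F{\mathbb F}
\newcommand\PW{\mathsf{PW}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\title[Generalized polygons transitive on opposite points]{A classification of finite generalized polygons that are transitive on pairs of opposite points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two points of a generalized polygon are \emph{opposite} if their distance in the incidence graph equals its diameter. Buekenhout and Van Maldeghem (1994) classified the finite generalized polygons having a group that is transitive on the ordered pairs of points at each distance. We assume transitivity only on the ordered pairs of opposite points. We prove that a finite thick generalized quadrangle, hexagon or octagon has such a group if and only if it is Moufang or is the Payne derivation of a symplectic quadrangle. For hexagons and octagons we show, without the Classification of Finite Simple Groups, that every such group is distance-transitive on points.
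\end{abstract}

\maketitle

\section{Introduction}

This paper determines the finite generalized polygons in which all ordered pairs of \emph{opposite} points are equivalent under the collineation group. We write $\PW(q)$ for the quadrangle of order $(q-1,q+1)$ obtained from the symplectic quadrangle $\mathrm W(3,q)$ by Payne derivation (see Section~\ref{sec:examples}).

\begin{thm}\label{main}
Let $\calS$ be a finite thick generalized $n$-gon with $n\in\{4,6,8\}$. The collineation group of $\calS$ is transitive on the ordered pairs of opposite points if and only if either $\calS$ is Moufang, or $n=4$ and $\calS\cong\PW(q)$ for a prime power $q\ge4$.
\end{thm}

Here a \emph{generalized $n$-gon} is a point-line geometry with an incidence graph of diameter $n$ and girth $2n$. It is \emph{thick} if all valencies are at least $3$, and two elements are \emph{opposite} if they are at distance $n$. Thus two points of a quadrangle are opposite when they are not collinear. Feit and Higman \cite{FH} showed that finite thick examples with $n\ge3$ exist only for $n\in\{3,4,6,8\}$. By Fong and Seitz \cite{FS}, the finite Moufang polygons are the natural geometries of the groups of Lie type of rank~$2$; this class is closed under duality.

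For $n=3$ the corresponding problem was solved in the 1950s. An opposite pair in a projective plane is a point together with a line not through it. Ostrom \cite{Ostrom} showed that a group transitive on such pairs is $2$-transitive on points, and the plane is then Desarguesian by the theorem of Ostrom and Wagner \cite{OW}. Theorem~\ref{main} deals with all the remaining values of $n$.

The two closest earlier results both add a further hypothesis. Buekenhout and Van Maldeghem \cite{BVM} assumed transitivity on the ordered pairs of points at \emph{every} distance. Their classification, which proved a conjecture of Tits on finite $(B,N)$-pairs of rank $2$, contains one non-Moufang example, namely $\PW(4)$. Thas and Van Maldeghem \cite{TVM} considered quadrangles in which, for every point $P$, the group \emph{fixing each line through $P$} is transitive on the points opposite $P$. They proved, without the Classification of Finite Simple Groups (CFSG), that these are Moufang. More recent work concerns locally $2$-transitive quadrangles \cite{BLS}, primitive flag-transitive quadrangles \cite{BFL}, and point-primitive hexagons and octagons \cite{BGPPS}. Our hypothesis implies neither flag-transitivity nor point-primitivity, as the examples in Section~\ref{sec:examples} show.

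The main step towards Theorem~\ref{main} is the following result, whose proof does not use CFSG.

\begin{thm}\label{reduction}
Let $G$ be a group of collineations of a finite thick generalized $n$-gon that is transitive on the ordered pairs of opposite points.
\begin{itemize}
\item[(i)] If $n\in\{6,8\}$, then $G$ is distance-transitive on points.
\item[(ii)] If $n=4$, then $G$ has at most two orbits on lines and has rank at most $4$ on points.
\end{itemize}
\end{thm}

Theorem~\ref{main} itself depends on CFSG, through the three results quoted in Section~\ref{sec:quoted}. It has the following consequences, the second of which extends the theorem of Thas and Van Maldeghem to hexagons and octagons.

\begin{cor}\label{cor}
Let $\calS$ be a finite thick generalized $n$-gon with $n\in\{4,6,8\}$.
\begin{itemize}
\item[(i)] $\calS$ is Moufang if and only if its collineation group is transitive both on the ordered pairs of opposite points and on the ordered pairs of opposite lines.
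\item[(ii)] Suppose that $n\in\{6,8\}$ and that, for every point $P$, the stabilizer of all lines through $P$ is transitive on the points opposite $P$. Then $\calS$ is Moufang.
\end{itemize}
\end{cor}

The proof runs as follows. Let $G$ be transitive on the ordered pairs of opposite points.
\begin{itemize}
\item If the stabilizer of a short path is intransitive on the ways of continuing it, then the collinearity graph has an invariant subspace with an explicit characteristic polynomial. The known eigenvalues leave only three possibilities (Lemma~\ref{spectral}).
\item A divisibility condition (Lemma~\ref{divisible}) and an argument with involutions (Proposition~\ref{involutions}) remove these three. This settles hexagons and octagons.
\item In a quadrangle, $G$ is distance-transitive, or preserves a spread, or is primitive of rank $4$ (Proposition~\ref{trichotomy}).
\item The second alternative leads to the quadrangles $\PW(q)$ (Proposition~\ref{spread}), and the third does not occur (Proposition~\ref{primitive}).
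\end{itemize}

\section{Finite generalized polygons}

Our general references are \cite{PT} and \cite{VM}. From now on $\calS$ is a finite thick generalized $n$-gon with $n\in\{4,6,8\}$, and $\Gamma$ is its incidence graph. Distances are measured in $\Gamma$ unless another graph is named, and $\Gamma_i(P)$ is the set of vertices at distance $i$ from $P$.

\subsection{Parameters and eigenvalues}

The polygon has an \emph{order} $(s,t)$ with $s,t\ge2$: there are $s+1$ points on each line and $t+1$ lines through each point. A \emph{$k$-arc} is a walk $(x_0,\dots,x_k)$ in $\Gamma$ with $x_{i-1}\ne x_{i+1}$ for all $i$. For $k\ge1$, its \emph{extensions} are the neighbours of $x_k$ other than $x_{k-1}$. If $x_0$ is a point, there are $s$ extensions for $k$ odd and $t$ extensions for $k$ even.

Every $k$-arc with $k\le n$ is a geodesic. Two vertices at distance less than $n$ are joined by a unique geodesic, and two opposite points are joined by exactly $t+1$. Let $A$ be the adjacency matrix of the collinearity graph, acting on functions on the point set.

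\begin{lem}[{\cite[\S6.5]{BCN}}]\label{basics}
The following hold.
\begin{itemize}
\item[(i)] There are $(s+1)\sum_{i=0}^{n/2-1}(st)^i$ points, of which $s(st)^{n/2-1}$ are opposite a given point. In particular, each point is opposite more than half of the points.
\item[(ii)] On the functions with sum zero, the set of eigenvalues of $A-(s-1)I$ is $\Lambda_n$, where
\[
\Lambda_4=\{-s-t,\,0\},\qquad
\Lambda_6=\{-s-t,\,\pm\sqrt{st}\},\qquad
\Lambda_8=\{-s-t,\,0,\,\pm\sqrt{2st}\}.
\]
\end{itemize}
\end{lem}

A \emph{spread} of a quadrangle is a set of lines partitioning the points; it has $st+1$ members. An \emph{ovoid} is a set of $st+1$ pairwise opposite points.

\begin{lem}\label{GQfacts}
Suppose that $n=4$.
\begin{itemize}
\item[(i)] $t\le s^2$, and $s+t$ divides $st(s+1)(t+1)$.
\item[(ii)] If $t=s^2$, then $\calS$ has no ovoid.
\item[(iii)] If $(s,t)$ is $(2,2)$, $(2,4)$, $(3,3)$, $(3,9)$ or $(4,4)$, then $\calS$ is Moufang.
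\item[(iv)] Suppose that an abelian group $V$ of collineations is regular on points, and identify the points with $V$. Then $t=s+2$ and $|V|=(s+1)^3$. The lines through $0$ are subgroups of $V$, and any three of them generate $V$.
\end{itemize}
\end{lem}

For (i)--(iii) see \cite[1.2.2, 1.2.3, 1.8.3 and Chapter 6]{PT}. Part (iv) is due to De Winter and Thas \cite{DWT}; see also \cite[\S2]{BGPP}.

\subsection{The examples}\label{sec:examples}

Let $q\ge3$ be a prime power and let $\langle\ ,\ \rangle$ be a nondegenerate alternating form on $\F_q^2$. The points of $\PW(q)$ are the elements of $\F_q^2\times\F_q$, and distinct points $(u,\alpha)$ and $(v,\beta)$ are collinear when
\begin{equation}\label{eq:PW}
u=v\qquad\text{or}\qquad\beta-\alpha=\langle u,v\rangle .
\end{equation}
As in every generalized quadrangle, the lines are the maximal sets of pairwise collinear points. This is Payne's construction \cite{Payne} applied to $\mathrm W(3,q)$, and it gives a quadrangle of order $(q-1,q+1)$. For $q$ odd it is the Ahrens--Szekeres quadrangle, and for $q$ even it is $T_2^*(\mathcal O)$ for a regular hyperoval $\mathcal O$ \cite[3.2.6]{PT}.

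The two parameters of a finite Moufang quadrangle are powers of one prime, so $\PW(q)$ is Moufang only for $q=3$. The quadrangle $\PW(4)$ is the unique one of order $(3,5)$. The collineations in the next proof are well known; see \cite{GJS}.

\begin{lem}\label{examples}
If $\calS$ is Moufang or $\calS=\PW(q)$, then its collineation group is transitive on the ordered pairs of opposite points.
\end{lem}

\begin{proof}
The group of a Moufang polygon is transitive on the pairs consisting of an apartment and a flag in it. Any two opposite points lie in an apartment, so the claim follows. For $\PW(q)$, the maps
\[
(u,\alpha)\mapsto(u+a,\ \alpha+\gamma+\langle a,u\rangle)
\qquad\text{and}\qquad
(u,\alpha)\mapsto(ug,\ \alpha\det g),
\]
with $a\in\F_q^2$, $\gamma\in\F_q$ and $g\in\mathrm{GL}_2(q)$, preserve \eqref{eq:PW}. Those of the first kind are transitive on points. Those of the second kind fix $(0,0)$ and are transitive on the points opposite it, which are the $(v,\beta)$ with $v\ne0$ and $\beta\ne0$.
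\end{proof}

These maps preserve the spread formed by the lines $\{u\}\times\F_q$. The group that they generate is therefore imprimitive on points and intransitive on lines.

\section{Distance-transitive graphs and groups of small rank}\label{sec:quoted}

We now state the three classification theorems that we use. A group of automorphisms of a connected graph is \emph{distance-transitive} if it is transitive on the ordered pairs of vertices at each distance. A group of collineations is \emph{distance-transitive on points} if it has this property on the collinearity graph.

\begin{thm}[Buekenhout and Van Maldeghem \cite{BVM}]\label{BVM}
If a group of collineations of $\calS$ is distance-transitive on points, then $\calS$ is Moufang or is the generalized quadrangle of order $(3,5)$.
\end{thm}

A distance-transitive graph of diameter $3$ is \emph{antipodal} if being at distance $0$ or $3$ is an equivalence relation. If there are $m$ classes (\emph{fibres}) of size $r$, then the graph is an $r$-fold cover of $K_m$.

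One family of such covers is the following. Let $V$ be a $2d$-dimensional space over $\F_q$ with a nondegenerate alternating form, and let $E$ be an additive subgroup of index $r>1$ in $\F_q$. The graph $X(V,E)$ has vertex set $V\times(\F_q/E)$, and $(u,\alpha)$ is adjacent to $(v,\beta)$ when $u\ne v$ and $\beta-\alpha=\langle u,v\rangle+E$. Two vertices at distance $2$ have $q^{2d}/r$ common neighbours.

\begin{thm}[Godsil, Liebler and Praeger {\cite[Main Theorem]{GLP}}]\label{GLP}
Let $G$ be distance-transitive on a graph $X$ of diameter $3$ that is an antipodal $r$-fold cover of $K_m$, where $r\ge3$. Let $\overline G$ be the group induced on the fibres. Then one of the following holds, where $q$ is a prime power and the actions in {\rm(ii)} and {\rm(iii)} are the natural ones:
\begin{itemize}
\item[(i)] $(m,r)=(7,6)$;
\item[(ii)] $m=q+1$ and $\mathrm{PSL}_2(q)\le\overline G\le\mathrm{P\Gamma L}_2(q)$;
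\item[(iii)] $m=q^3+1$ and $\mathrm{PSU}_3(q)\le\overline G\le\mathrm{P\Gamma U}_3(q)$;
\item[(iv)] $m=q^{2d}$, $r$ divides $q$, and $X$ is one of the graphs $X(V,E)$.
\end{itemize}
\end{thm}

The last result is taken from a recent preprint of Allen. It builds on the determination of the primitive groups of small rank, in particular on the work of Cuypers \cite{Cuypers}. We record only the numbers of vertices and the valencies.

\begin{thm}[Allen {\cite[Theorem 1.2]{Allen}}]\label{Allen}
Let $G$ be a primitive permutation group of rank $4$ that is not of affine type. Let $X$ be a strongly regular graph, with $v$ vertices and valency $k$, whose adjacency relation is a single orbital of $G$. Then one of the following holds:
\begin{itemize}
\item[(i)] $k=q^5$ or $q^6$ for a prime power $q$;
\item[(ii)] $v=q^{m-1}(q^m-\epsilon)/(q+1)$ and $k=(q^{m-1}+\epsilon)(q^{m-2}-\epsilon)$, where $q\in\{3,4\}$, $m\ge3$ and $\epsilon=(-1)^m$;
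\item[(iii)] $v=5^m(5^m+\epsilon)/2$ and $k$ is $(5^{m-1}+\epsilon)(5^m-\epsilon)$ or $5^{m-1}(5^m-\epsilon)/2$, where $m\ge2$ and $\epsilon=\pm1$;
\item[(iv)] $X$ is one of the finitely many graphs in \cite[Table 1]{Allen}. These satisfy $k<2v/3$, except for one with $(v,k)=(131328,98112)$.
\end{itemize}
\end{thm}

\section{Transitivity on arcs}

The following assumption is in force for most of the rest of the paper.

\begin{hyp}\label{hyp}
$\calS$ is a finite thick generalized $n$-gon of order $(s,t)$ with $n\in\{4,6,8\}$, and $G$ is a group of collineations that is transitive on the ordered pairs of opposite points.
\end{hyp}

Thus $G$ is transitive on points, and $G_P$ is transitive on $\Gamma_n(P)$ for each point $P$. We draw two conclusions about shorter arcs.

\begin{lem}\label{divisible}
Assume Hypothesis~\ref{hyp}. Let $1\le k<n$, and suppose that $G$ is transitive on the $k$-arcs starting at points. Let $b\in\{s,t\}$ be the number of extensions of such an arc, and let $e$ be the length of an orbit of its stabilizer on these extensions. Then $b$ divides $(t+1)e$. In particular, if $b=t$ then $e=b$.
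\end{lem}

\begin{proof}
Let $P$ be the first vertex of the arc. The given orbit determines a $G_P$-orbit $O$ containing a proportion $e/b$ of the $(k+1)$-arcs starting at $P$. Hence exactly $(t+1)|\Gamma_n(P)|\,e/b$ of the $n$-arcs starting at $P$ begin with a member of $O$. By transitivity, each point of $\Gamma_n(P)$ is the last vertex of the same number of them. This number is $(t+1)e/b$.
\end{proof}

The second lemma needs no transitivity on $k$-arcs. The subspace in its proof is a thin module for the subconstituent algebra, in the sense of Terwilliger \cite{Terwilliger}, but we use none of that theory.

\begin{lem}\label{spectral}
Assume Hypothesis~\ref{hyp}, and let $1\le k\le n-3$. Suppose that the stabilizer of some $k$-arc starting at a point is intransitive on its extensions. Then one of the following holds:
\begin{itemize}
\item[(a)] $n=6$, $k=3$ and $s=t$;
\item[(b)] $n=8$ and $k=4$;
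\item[(c)] $n=8$, $k=5$ and $s=2t$.
\end{itemize}
\end{lem}

\begin{proof}
Let $P$ be the first vertex of the arc and $x$ its last vertex. The vertices at distance less than $n$ from $P$ induce a tree, which we root at $P$. An element of $G_P$ that maps one child of $x$ to another fixes the arc. So some $G_P$-orbit in $\Gamma_{k+1}(P)$ contains some, but not all, of the children of $x$. Take the characteristic function of this orbit and, on each set of siblings, subtract its mean over that set. The result is a nonzero $G_P$-invariant function $\varphi$ on $\Gamma_{k+1}(P)$ whose sum over the children of each vertex of $\Gamma_k(P)$ is zero.

For each even $j$ with $k<j\le n-2$, define a function $f_j$ on the points by
\[
f_j(Z)=\begin{cases}\varphi(a)&\text{if $Z\in\Gamma_j(P)$ and the geodesic from $P$ to $Z$ meets $\Gamma_{k+1}(P)$ in $a$,}\\ 0&\text{if $Z\notin\Gamma_j(P)$.}\end{cases}
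\]
These functions are $G_P$-invariant and linearly independent, and each has sum zero. Let $j_0$ be the least of these indices $j$, and put $f_n=0$. Let $\epsilon=1$ if $k$ is odd and $\epsilon=0$ if $k$ is even. We claim that $C=A-(s-1)I$ satisfies
\begin{equation}\label{eq:recurrence}
Cf_{j_0}=f_{j_0+2}-\epsilon s f_{j_0},\qquad
Cf_j=f_{j+2}+st\,f_{j-2}\quad(j_0<j\le n-2).
\end{equation}

First evaluate at a point $Z\in\Gamma_i(P)$ with $i\le n-2$. If $i\le k$, then the right-hand sides vanish. So do the left-hand sides, since the only possible contribution is the sum of $f_{j_0}$ over the grandchildren of $Z$, and this is zero by the choice of $\varphi$.

Suppose that $i>k$, and let $a\in\Gamma_{k+1}(P)$ lie on the geodesic from $P$ to $Z$. The points collinear with $Z$ are its grandparent, its $st$ grandchildren and its $s-1$ siblings. If $i>j_0$, the grandparent contributes $\varphi(a)$ to $Af_{i-2}(Z)$. If $i<n-2$, the grandchildren contribute $st\,\varphi(a)$ to $Af_{i+2}(Z)$. The siblings contribute $(s-1)\varphi(a)$ to $Af_i(Z)$, unless $i=k+1$, when they contribute $-\varphi(a)$. There are no other contributions, so \eqref{eq:recurrence} holds at $Z$.

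The difference of the two sides of each equation in \eqref{eq:recurrence} is therefore supported on $\Gamma_n(P)$. It is $G_P$-invariant, and hence constant on $\Gamma_n(P)$. It also has sum zero, because the collinearity graph is regular. So it vanishes, and the claim is proved.

Thus the $f_j$ span a $C$-invariant space of functions with sum zero. By \eqref{eq:recurrence}, the characteristic polynomial of $C$ on this space depends only on $n-k$, and is as follows.
\[
\begin{array}{c|ccccc}
\toprule
n-k&3&4&5&6&7\\
\midrule
\text{polynomial}&y+s&y&y^2+sy-st&y^2-st&y^3+sy^2-2sty-s^2t\\
\bottomrule
\end{array}
\]
By Lemma~\ref{basics}(ii), all of its roots lie in $\Lambda_n$.

If $n-k=3$, then $-s\in\Lambda_n$, which gives (a) or (c). If $n-k=4$, then $n\ge6$ and $0\in\Lambda_n$, which gives (b). If $n-k=5$, then there is a root strictly between $0$ and $\sqrt{st}$, and no $\Lambda_n$ meets this interval. In the last two cases $n=8$. Both polynomials are negative at $0$ and positive at $\sqrt{2st}$, and $\Lambda_8$ has no element strictly between these numbers.
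\end{proof}

\section{Hexagons and octagons}

Lemma~\ref{divisible} will remove cases (a) and (b) of Lemma~\ref{spectral}, and also case (c) when $t$ is even. For the remaining case we use the following result, which does not require Hypothesis~\ref{hyp}. Its proof combines two classical devices: the action of the normalizer of a Sylow subgroup on its fixed elements, and the fact that two non-conjugate involutions commute with a common involution (see \cite{BF}).

\begin{prop}\label{involutions}
Let $\calS$ be a finite thick generalized octagon of order $(s,t)$, with $s$ even and $t$ odd. Let $G$ be a group of collineations that is transitive on the $5$-arcs starting at points. Then every orbit of the stabilizer of such an arc on its extensions has even length.
\end{prop}

\begin{proof}
Suppose that there is an orbit of odd length. By transitivity, this is so for every $5$-arc starting at a point.

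Call a $4$-arc a \emph{segment} if its ends are points, and note that $G$ is transitive on segments. Let $T$ be a Sylow $2$-subgroup of the stabilizer of a segment, and let $F$ be the subgraph of $\Gamma$ induced on the vertices fixed by $T$. The group $N=N_G(T)/T$ acts on $F$, not necessarily faithfully. We use three facts.
\begin{itemize}
\item[(1)] If two vertices of $F$ are at distance less than $8$, then the geodesic between them lies in $F$, and is fixed by every element of $N$ that fixes its ends.
\item[(2)] $N$ is transitive on the segments in $F$, and no involution of $N$ fixes one of them.
\item[(3)] Every segment in $F$, and every $5$-arc in $F$ starting at a point, has an extension in $F$.
\end{itemize}
Fact (1) is the uniqueness of geodesics. For (2), observe that $T$ is a Sylow $2$-subgroup of the stabilizer of every segment in $F$. Sylow's theorem gives the transitivity, and the stabilizers in $N$ have odd order. For (3), in each case $T$ preserves a set of extensions of odd size, and so fixes one of them. By (3), $F$ contains a $6$-arc
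\[
(P_0,\ell_1,P_1,\ell_2,P_2,\ell_3,P_3),
\]
where the $P_i$ are points. We shall find an involution of $N$ whose centralizer fixes $\ell_1$, and another whose centralizer fixes $P_3$.

\medskip\noindent\textbf{Step 1.}
Since $s$ is even, the number of points of $F$ on $\ell_2$ other than $P_1$ is even, and it is not zero. By (2), the stabilizer in $N$ of $(P_0,\ell_1,P_1,\ell_2)$ is transitive on these points. Hence it contains an involution $x$.

Suppose that $x$ fixes a point $Q$ of $F$ that is not on $\ell_1$. The geodesic from $Q$ to $\ell_1$ has length $3$, $5$ or $7$, and one of $P_0$, $P_1$ is an extension of it. The last five vertices of the extended arc form a segment in $F$ fixed by $x$, contrary to (2). So all points of $F$ fixed by $x$ lie on $\ell_1$. There are at least two of them, and therefore $C_N(x)$ fixes $\ell_1$.

\medskip\noindent\textbf{Step 2.}
Let $\Delta$ be the set of lines of $F$ through $P_1$. Since $t+1$ is even, $|\Delta|$ is even. Every $M\in\Delta$ has a point of $F$ other than $P_1$: this is clear for $M=\ell_2$, and otherwise we apply (3) to $(P_3,\ell_3,P_2,\ell_2,P_1,M)$. So any two lines of $\Delta$ lie in a segment of $F$ with middle vertex $P_1$, and (2) shows that $N_{P_1}$ is transitive on $\Delta$.

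Let $S$ be a Sylow $2$-subgroup of $N_{P_1}$ containing $x$, and let $z$ be an involution in the centre of $S$. As $|\Delta|$ is even, $S$ fixes no member of $\Delta$. By Step 1, $z$ fixes $\ell_1$.

We claim that $P_1$ is the only point of $F$ fixed by $z$. If $Q$ is another, then $z$ fixes the geodesic from $\ell_1$ to $Q$. This geodesic contains a point that is collinear with $P_1$ and different from it, so we may assume that $Q$ lies on a line $M\in\Delta$. Choose $g\in S$ with $M^g\ne M$. Then $z$ fixes the segment $(Q,M,P_1,M^g,Q^g)$, contrary to (2).

\medskip\noindent\textbf{Step 3.}
Both $P_1$ and $P_3$ are first vertices of segments in $F$. So by (2), some conjugate $z'$ of $z$ has $P_3$ as its only fixed point in $F$, and $C_N(z')$ fixes $P_3$. The involutions $x$ and $z'$ fix different numbers of points of $F$, so they are not conjugate in $N$. Hence $xz'$ has even order, and the involution in $\langle xz'\rangle$ commutes with $x$ and $z'$. It fixes $\ell_1$ and $P_3$, and so by (1) it fixes the segment $(P_1,\ell_2,P_2,\ell_3,P_3)$. This contradicts (2).
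\end{proof}

\begin{thm}\label{hexoct}
Assume Hypothesis~\ref{hyp} with $n\in\{6,8\}$. Then $G$ is distance-transitive on points.
\end{thm}

\begin{proof}
Let $\ell$ be a line through a point $R$. Apply Lemma~\ref{spectral} to a $2$-arc $(P,\ell,R)$. It shows that the stabilizer of $R$ and $\ell$ is transitive on the other $t\ge2$ lines through $R$. As $\ell$ is arbitrary, $G_R$ is transitive on the lines through $R$. So $G$ is transitive on the $1$-arcs starting at points.

Now let $1\le k\le n-3$, and suppose that $G$ is transitive on the $k$-arcs starting at points but not on the $(k+1)$-arcs starting at points. Then one of the cases of Lemma~\ref{spectral} holds. In cases (a) and (b) the number of extensions is $t$, and Lemma~\ref{divisible} gives a contradiction. In case (c), the stabilizer of a $5$-arc has an orbit of length $e<2t$ on its extensions, and $2t$ divides $(t+1)e$. Hence $e=t$ and $t$ is odd, which contradicts Proposition~\ref{involutions}.

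By induction, $G$ is transitive on the $k$-arcs starting at points for all $k\le n-2$. It is thus transitive on the ordered pairs of points at each distance less than $n$. Distance $n$ is covered by the hypothesis.
\end{proof}

\section{Quadrangles}

\subsection{The orbits on lines}

\begin{prop}\label{trichotomy}
Assume Hypothesis~\ref{hyp} with $n=4$. Then one of the following holds.
\begin{itemize}
\item[(A)] $G$ is transitive on lines and distance-transitive on points.
\item[(B)] $G$ has rank $4$ on points and two orbits on lines, one of which is a spread. Let $X$ be the collinearity graph with the edges on the lines of this spread removed. Then $X$ has diameter $3$, it is an antipodal $(s+1)$-fold cover of $K_{st+1}$ whose fibres are the lines of the spread, and $G$ is distance-transitive on $X$. Two vertices at distance $2$ in $X$ have $t-1$ common neighbours.
\item[(C)] $G$ is primitive of rank $4$ on points and has two orbits on lines. Each point lies on at least two lines of each orbit, and $t$ is not a prime power.
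\end{itemize}
\end{prop}

\begin{proof}
By Lemma~\ref{spectral} with $k=1$, the stabilizer of each flag $(P,\ell)$ is transitive on the other points of $\ell$. Hence $G_\ell$ is $2$-transitive on the points of $\ell$, for every line $\ell$.

Let $\calL_1,\dots,\calL_r$ be the orbits of $G$ on lines. Each point lies on the same number $n_i\ge1$ of lines of $\calL_i$, and $\sum n_i=t+1$. The ordered pairs of distinct points joined by a line of $\calL_i$ form a single orbital of $G$, with symmetric adjacency matrix $A_i$, say. So $G$ has rank $r+2$ and $A=\sum A_i$. Let $B=J-I-A$ be the adjacency matrix of opposition, where $J$ is the all-ones matrix. Its row sums are $s^2t$.

The ends of a $4$-arc are opposite, and the entries of $A_iA_j$ are constant on opposite pairs. Comparing row sums, we obtain
\begin{equation}\label{eq:products}
A_iA_j=\frac{n_in_j}{t}B\quad(i\ne j),\qquad
A_i^2=n_isI+(s-1)A_i+\frac{n_i(n_i-1)}{t}B .
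\end{equation}
In particular, the $A_i$ commute. They therefore have a common eigenvector in the $(s-1)$-eigenspace of $A$, on which $B$ acts as $-s$. For any such eigenvector, the eigenvalues $\theta_i$ of the $A_i$ are real and satisfy
\begin{equation}\label{eq:theta}
\sum_i\theta_i=s-1,\qquad \theta_i\theta_j=-\frac{sn_in_j}{t}<0\quad(i\ne j).
\end{equation}
Three real numbers cannot have all their pairwise products negative, so $r\le2$. If $r=1$, then (A) holds. Assume that $r=2$ and $n_1\le n_2$.

Suppose that $n_1=1$. Then $\calL_1$ is a spread, $n_2=t$, and $X$ has adjacency matrix $A_2$. By \eqref{eq:products}, the pairs at distance $2$ in $X$ are exactly the opposite pairs, and they have $t-1$ common neighbours. If $P$ and $R$ are distinct points on a line of $\calL_1$, then each neighbour of $R$ in $X$ is opposite $P$. So $P$ and $R$ are at distance $3$ in $X$. The distance relations of $X$ are thus the orbitals of $G$, and (B) holds. (That the removal of a spread leaves a distance-regular graph is an observation of Brouwer; see \cite[\S12.5]{BCN}.)

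Finally, suppose that $n_1\ge2$. The opposition graph is connected by Lemma~\ref{basics}(i). By \eqref{eq:products}, opposite points have a common neighbour in the graph of $A_i$, for $i=1,2$. So all three nontrivial orbital graphs are connected, and $G$ is primitive. Moreover, \eqref{eq:products} shows that $t$ divides $n_1(n_1-1)$. These two factors are coprime and lie between $1$ and $t-1$, so $t$ is not a prime power. Hence (C) holds.
\end{proof}

Theorem~\ref{hexoct} and Proposition~\ref{trichotomy} together prove Theorem~\ref{reduction}.

\subsection{Groups preserving a spread}

\begin{prop}\label{spread}
In case {\rm(B)} of Proposition~\ref{trichotomy}, $\calS$ is Moufang or $\calS\cong\PW(s+1)$.
\end{prop}

\begin{proof}
Let $K$ be the kernel of the action of $G$ on the spread, and put $\overline G=G/K$. An element of $K$ that fixes a point also fixes its neighbours in $X$, because they lie on distinct lines of the spread. Since $X$ is connected, $K$ is semiregular on points. So $|K|$ divides $s+1$.

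Let $L$ and $M$ be distinct lines of the spread. Then $G_{L,M}$ is transitive on the opposite pairs in $L\times M$. Collinearity is a bijection between $L$ and $M$, so this says that $G_{L,M}$ is $2$-transitive on $L$. Consequently
\begin{equation}\label{eq:sdivides}
s\ \text{ divides }\ |\overline G_{L,M}|.
\end{equation}
We apply Theorem~\ref{GLP} with $m=st+1$ and $r=s+1$. Part (i) would give $s=5$ and $st=6$, which is impossible. Three cases remain, and in each we write $q=p^f$ with $p$ prime.

\medskip\noindent\textbf{Case 1: $X\cong X(V,E)$.}
Counting the common neighbours of two vertices at distance $2$ gives $t-1=(st+1)/(s+1)$, that is, $t=s+2$. Hence $q^{2d}=st+1=r^2$. As $r$ divides $q$, we have $d=1$, $r=q$ and $E=0$. On restoring the edges inside the fibres we obtain the relation \eqref{eq:PW}. So $\calS\cong\PW(q)$.

\medskip\noindent\textbf{Case 2: $st=q$ and $\overline G\le\mathrm{P\Gamma L}_2(q)$.}
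Write $s=p^j$. The order of $\overline G_{L,M}$ divides $(q-1)f$, so $p^j$ divides $f$ by \eqref{eq:sdivides}. Also $f\le3j$, since $t\le s^2$. Hence $s\in\{2,3,4,8\}$, and $(s,t)$ is $(2,2)$, $(3,9)$, $(4,4)$ or $(8,32)$. The last pair violates the divisibility condition in Lemma~\ref{GQfacts}(i). For the others, $\calS$ is Moufang by Lemma~\ref{GQfacts}(iii).

\medskip\noindent\textbf{Case 3: $st=q^3$ and $\mathrm{PSU}_3(q)\le\overline G\le\mathrm{P\Gamma U}_3(q)$.}
The order of $\overline G_{L,M}$ divides $2f(q^2-1)$, so $s$ divides $2f$. Since $t\le s^2$, we have $p^f\le s\le2f$. Thus $s=q\in\{2,4\}$ and $t=q^2$. If $q=2$, then Lemma~\ref{GQfacts}(iii) applies, so let $q=4$.

Now $|K|$ divides $5$, and the simple group $\mathrm{PSU}_3(4)=\mathrm{SU}_3(4)$ has trivial Schur multiplier. Its preimage in $G$ is therefore $K\times T$, where $T\cong\mathrm{SU}_3(4)$ is normal in $G$. As $G_L$ is $2$-transitive on $L$, its normal subgroup $T_L$ acts trivially or transitively on $L$. In the first case, $T$ is $2$-transitive on an orbit of $65$ points. These points cannot be pairwise collinear, so they form an ovoid, contrary to Lemma~\ref{GQfacts}(ii). Hence $T$ is transitive on points, and a point stabilizer is the unique subgroup of index $5$ in $T_L=2^{2+4}{:}15$.

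Let $h$ be the Hermitian form on $\F_{16}^3$ preserved by $T$. We may now identify the points of $\calS$ with the sets $\F_4^*u$, where $u\ne0$ and $h(u,u)=0$. The lines of the spread then correspond to the isotropic $1$-spaces over $\F_{16}$. Thus $\F_4^*u$ and $\F_4^*v$ lie on the same line of the spread exactly when $h(u,v)=0$. As $\F_4^*v$ runs over the five points of any other line of the spread, $h(u,v)\F_4^*$ runs over the five elements of $\F_{16}^*/\F_4^*$.

The Sylow $2$-subgroup of a point stabilizer in $T$ is transitive on the $64$ lines of the spread that miss the point. So $T$ is transitive on the ordered edges of $X$. It follows that there is a coset $c\in\F_{16}^*/\F_4^*$ such that $\F_4^*u$ and $\F_4^*v$ are adjacent in $X$ exactly when $h(u,v)\in c$. Adjacency is symmetric, so $c^4=c$, and hence $c=\F_4^*$.

Therefore two points are collinear exactly when $h(u,v)\in\F_4$, that is, when $h(u,v)+h(v,u)=0$. This is orthogonality for the elliptic quadratic form $u\mapsto h(u,u)$ on $\F_{16}^3$, regarded as a $6$-dimensional space over $\F_4$. So $\calS$ is the Moufang quadrangle $\mathrm Q^-(5,4)$.
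\end{proof}

\subsection{Primitive groups of rank four}

\begin{prop}\label{primitive}
Case {\rm(C)} of Proposition~\ref{trichotomy} does not occur.
\end{prop}

\begin{proof}
Assume that (C) holds, and keep the notation of the proof of Proposition~\ref{trichotomy}.

\medskip\noindent\textbf{Case 1: $G$ is of affine type.}
Identify the points with the abelian regular normal subgroup $V$, and apply Lemma~\ref{GQfacts}(iv). Let $U$ and $U'$ be two lines through $0$. Then $U+U'\ne V$, so there is a nontrivial complex character $\chi$ of $V$ that is trivial on $U+U'$. It is nontrivial on every other line through $0$, since any three of these lines generate $V$. Hence $\chi$ is an eigenvector of $A_i$, with eigenvalue
\[
\theta_i=(s+1)\,|\{U,U'\}\cap\calL_i|-n_i\qquad(i=1,2).
\]
Here $\theta_1+\theta_2=2(s+1)-(t+1)=s-1$. By \eqref{eq:theta}, $\theta_1$ is a root of $y^2-(s-1)y-sn_1n_2/t$. But $n_1,n_2\ge2$, so we may choose $U$ and $U'$ with none, one or both of them in $\calL_1$. This gives three distinct roots of a quadratic polynomial, a contradiction.

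\medskip\noindent\textbf{Case 2: $G$ is not of affine type.}
The opposition graph is the complement of the collinearity graph, so it is strongly regular. Its adjacency relation is one orbital of $G$, and it has $v=(s+1)(st+1)$ vertices and valency $k=s^2t$. Since $t$ is not a prime power, $t\ge6$, and then $s\ge3$ by Lemma~\ref{GQfacts}(i). Hence $k$ is not a prime power, and
\[
\frac kv=\frac{s}{s+1}\cdot\frac{st}{st+1}\ge\frac34\cdot\frac{18}{19}>\frac23 .
\]
We compare this with Theorem~\ref{Allen}. In part (i) of that theorem, $k$ is a prime power. In part (ii) we have $k/v<(q+1)^2/q^3\le16/27$, and in part (iii) we have $k/v\le2\cdot\frac6{25}\cdot\frac{26}{24}=\frac{13}{25}$. So only $(v,k)=(131328,98112)$ remains. Here $s^2$ divides $k=2^6\cdot3\cdot7\cdot73$, so $s$ is even. Then $v=(s+1)(st+1)$ is odd, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The polygons listed have the stated property by Lemma~\ref{examples}. Conversely, assume Hypothesis~\ref{hyp}. By Theorem~\ref{hexoct} and Propositions~\ref{trichotomy} and~\ref{primitive}, either $G$ is distance-transitive on points, or $n=4$ and case (B) holds. In the first case, Theorem~\ref{BVM} shows that $\calS$ is Moufang or is $\PW(4)$. In the second, Proposition~\ref{spread} shows that $\calS$ is Moufang or is $\PW(q)$ for some $q\ge3$. Since $\PW(3)$ is Moufang, the proof is complete.
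\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(i) A Moufang polygon has both properties, by Lemma~\ref{examples} and duality. If a non-Moufang polygon had both, then Theorem~\ref{main}, applied to it and to its dual, would give $t=s+2$ and $s=t+2$.

(ii) By Lemma~\ref{basics}(i), any two points are opposite a common point. So the collineation group is transitive on points, and hence on the ordered pairs of opposite points. Now apply Theorem~\ref{main}.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{Allen} is used only in Case 2 of Proposition~\ref{primitive}. It is not needed for hexagons or octagons, nor for quadrangles in which $t$ is a prime power. It could be avoided altogether by a combinatorial proof that the lines of a thick quadrangle cannot be split into two classes satisfying \eqref{eq:products} with $n_1,n_2\ge2$. We do not know whether such a splitting can exist.

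Our arguments need the pairs to be ordered. For $q\equiv3\pmod4$, restrict the matrices $g$ in the proof of Lemma~\ref{examples} to those of square determinant. The resulting group is transitive on the unordered pairs of opposite points of $\PW(q)$, but not on the ordered pairs. We leave open whether transitivity on unordered pairs allows any polygon that is not in Theorem~\ref{main}.

\end{document}
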